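\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[text={16truecm,23truecm}]{geometry}
\newtheorem{propo}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\play}{\mathsf{play}}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title{Static Quantum Games with Several Independent Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When the players of a static game have no input and are served by one common source, every equilibrium reached with entanglement can be reproduced classically. We determine what replaces this statement for an arbitrary network of independent sources. Call a player a \emph{hub} if he is served by more than one source. We show that a source serving $h$ hubs needs entanglement of depth exactly $h$, where depth $1$ means a separable state and depth $0$ a classical one. This depth suffices for all equilibria of all games. Conversely, every network with a hub has a game in which these resources give each player payoff $1$, while lowering the depth of any one source makes all equilibrium payoffs vanish. The gap does not depend on the dimensions of the systems and persists for approximate equilibria. It occurs even in networks where no Bell-type inequality can be violated. In such a network we also show that every entangled state, supplemented with separable states, outperforms all separable sources in some game with no input.
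\end{abstract}

\section{Introduction}
\label{s1}

The strategic value of entanglement in static games has been debated ever since the model of Eisert, Wilkens and Lewenstein (EWL)~\cite{EWL99}. Markiewicz, Kosowski, Tylec, Pykacz and Gavoille~\cite{MKTPG10} separated the \emph{scenario}, which specifies inputs, outputs and their evaluation, from the \emph{procedure} that produces the outputs. They proved that an EWL-type procedure implements an ordinary static game with a Nash equilibrium. They also argued that, when there is no input, the equilibrium gains attributed to entanglement are available from a helper who deals out suitably shuffled cards. Zhang~\cite{Z12} and Deckelbaum~\cite{D11} proved a general form of this claim: the outcome of an equilibrium based on local measurements of a shared state is a correlated equilibrium in the sense of Aumann~\cite{A74}. All these arguments use one helper who reaches everybody. The aim of this note is to find the exact form of the claim when there are several independent helpers.

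A \emph{scenario with no input} for $n$ players consists of finite sets of outputs $\mathcal Y_1,\ldots,\mathcal Y_n$ and of evaluating functions $\$_i\colon \mathcal Y_1\times\dots\times\mathcal Y_n\to\mathbb R$. A \emph{network} $\N$ is a family of nonempty sets of players, called \emph{sources}, which covers all the players. We assume that no source is contained in another, since the smaller one could be merged into the larger. A \emph{hub} is a player who belongs to at least two sources, and $h_s$ is the number of hubs in the source $s$. Some examples are:
\begin{itemize}
\item The \emph{single source} $s=\{1,\ldots,n\}$ of \cite{MKTPG10,Z12,D11}, for which $h_s=0$.
\item The \emph{star}, with sources $\{1,2\},\ldots,\{1,n\}$ and $n\geq3$, for which every $h_s=1$.
\item The \emph{triangle}, with sources $\{1,2\},\{2,3\},\{1,3\}$, for which every $h_s=2$.
\item The \emph{twin network} $\N_h$ on $h+2$ players, with sources $s=\{1,\ldots,h,\ell\}$ and $t=\{1,\ldots,h,w\}$, for which $h_s=h_t=h$.
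\end{itemize}

A \emph{procedure} on $\N$ assigns to each source $s$ a state $\rho_s$ on a finite-dimensional space $\bigotimes_{i\in s}\mathcal H_{s,i}$. A strategy of player $i$ is a POVM $(M_{i,y})_{y\in\mathcal Y_i}$ on $\bigotimes_{s\ni i}\mathcal H_{s,i}$. The output distribution and the payoffs are
\begin{equation}
p(Y)=\Tr\Big[(M_{1,y_1}\otimes\dots\otimes M_{n,y_n})\bigotimes_{s\in\N}\rho_s\Big],
\qquad
\yen_i=\sum_Y \$_i(Y)\,p(Y).
\end{equation}
For a single source, this is an EWL-type procedure in which the players may use ancillas and, as in the minority procedures of \cite{MKTPG10}, no joint operation precedes the readout. A profile of strategies is an \emph{$\eps$-equilibrium} if no player can gain more than $\eps$ by changing his POVM, and an \emph{equilibrium} if this holds with $\eps=0$. Equilibria always exist, because the players can ignore their systems and play a mixed Nash equilibrium of the finite game~\cite{N50}.

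A source has \emph{level $0$} if its state is diagonal in a product basis. It has \emph{level $k\geq1$} if its state is a mixture of pure states, each of which is a tensor product of states of at most $k$ players. Thus level $0$ is classical, level $1$ is fully separable, and level $k$ is entanglement depth at most $k$. Each level is contained in the next. The simulation argument extends to networks as follows.

\begin{propo}
\label{upper}
Consider any network, any scenario with no input, and any $\eps\geq0$. The output distribution of an $\eps$-equilibrium of any procedure is also that of an $\eps$-equilibrium of a procedure in which each source $s$ has level $h_s$.
\end{propo}
\begin{proof}
Let $L$ be the set of members of $s$ who are not hubs. These players measure only systems coming from $s$, so the source can measure for them. Replace $\rho_s$ by
\[
\sum_{y_L}|y_L\rangle\langle y_L|\otimes\Tr_L\Big[\Big(\bigotimes_{i\in L}M_{i,y_i}\otimes\id\Big)\rho_s\Big],
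\]
and let each $i\in L$ output the value he receives. The new state has level $h_s$. After doing this for all sources we have the same output distribution, and every deviation of a hub has the same effect as before. A deviation of any other player amounts to a random relabelling of his original outcome, which was available to him before.
\end{proof}

Our main result is that none of these levels can be lowered, in any network.

\begin{propo}
\label{lower}
For every network with at least one hub, there are a scenario with no input and a constant $C$ with the following properties.
\begin{enumerate}
\item[(a)] Some procedure in which each source $s$ has level $h_s$ has an equilibrium with payoff $1$ for every player.
\item[(b)] Suppose that, in some procedure, a source $s$ with $h_s\geq1$ has level $h_s-1$. Then, whatever the dimensions and the states of the other sources, every $\eps$-equilibrium satisfies $|\yen_i|\leq C\eps$ for all $i$.
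\end{enumerate}
\end{propo}

Consequently, classical sources reproduce all equilibria of all scenarios with no input if and only if the sources are pairwise disjoint. Separable sources do so if and only if no source serves two hubs.

Quantum advantages at equilibrium are well known for scenarios with inputs \cite{LM03,AFRSW16,AMP22}, and for games played in several stages~\cite{D11}. The closest work is that of Wang, Scarpa and Winter~\cite{WSW26}, who showed that separable advice can beat classical advice in a game with inputs. One half of an entangled state is measured in advance, and a side bet forces the choice of measurement to stay hidden. We use this mechanism too, and the case $h_s=1$ is an input-free counterpart of their result. The idea of replacing an input by an additional source is due to Branciard, Rosset, Gisin and Pironio~\cite{BRGP12} and Fritz~\cite{F12}, who studied which distributions a network can produce, with no payoffs involved. The contribution of this note is the exact classification for all networks and all depths, with a gap that holds for every equilibrium. It does not reduce to a question about distributions: in Section~\ref{bell} we show that every distribution on the twin network is classical, although Proposition~\ref{lower} applies to it.

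\section{How much entanglement can a scenario with no input require?}

\subsection{Enforcing a procedure by payoffs}

We first fix some notation for a given procedure and profile. Purify every $\rho_s$, and make each player's measurement projective by means of an ancilla in a pure state. In the notation below, an ancilla counts as an additional source serving one player. The global state is then $\Psi=\bigotimes_r\psi_r$, with $m=|\N|+n$ factors. Let $\Pi_r$ be the projector onto $\psi_r$. These projectors commute, and their product is $|\Psi\rangle\langle\Psi|$.

We identify a function of the outputs with the corresponding observable, and an event with its projector. All such operators commute, and $\|E\Psi\|^2=\Pr[E]$. If the event $E$ does not involve the output of player $i$, let $\sigma_i(E)$ be the unnormalized reduced state of $E\Psi$ on the systems of that player. His ancilla enters it only as a fixed tensor factor. We will use the following standard consequence of the independence of sources.

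\begin{lemma}
\label{agree}
Let $E$ be an event and $R$ a set of sources. Suppose that for each $r\in R$ there is an event $E_r$, determined by the output of a player outside $r$, such that $\Pr[E\bigtriangleup E_r]\leq\eta$. Then $\|(\id-\prod_{r\in R}\Pi_r)E\Psi\|^2\leq|R|\eta$.
\end{lemma}
\begin{proof}
Since $E_r$ commutes with $\Pi_r$, we have $(\id-\Pi_r)E\Psi=(\id-\Pi_r)(E-E_r)\Psi$, and this vector has squared norm at most $\eta$. Commuting projectors satisfy $\id-\prod_r\Pi_r\leq\sum_r(\id-\Pi_r)$.
\end{proof}

Now let $\N$ have at least two sources, so that no source serves everybody. Fix a \emph{reference}: a procedure on $\N$ together with measurements whose outcomes lie in finite sets $Z_1,\ldots,Z_n$. We call these outcomes \emph{reports}, and mark quantities computed for the reference with a star. Let $\mathcal A=\{z: p^*(z)>0\}$.

For each $i$, consider the linear space of real functions $\beta$ of the reports $z_{-i}$ of the other players such that
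\begin{equation}
\label{relation}
\sum_{z_{-i}}\beta(z_{-i})\,\sigma_i^*(z_{-i})=0 .
\end{equation}
These are the bets on the other players' reports which are fair whatever player $i$ measures. Choose a basis of this space consisting of functions with values in $[-1,1]$. Let $B_i$ consist of the basis, its negatives, and the zero function. We call the elements of $B_i$ \emph{challenges}. The \emph{enforcing scenario} of the reference has outputs $\mathcal Y_i=Z_i\sqcup B_i$, and $\$_i$ is given by the following table.
\begin{center}
\begin{tabular}{l|c|c}
 & the others report $z_{-i}$ & another player challenges\\ \hline
$i$ reports $z_i$ & $1$ if $z\in\mathcal A$, and $0$ otherwise & $-1$\\
$i$ challenges with $\beta$ & $1+\beta(z_{-i})$ & $0$
\end{tabular}
\end{center}

\begin{lemma}
\label{enforce}
In the enforcing scenario, the reference is an equilibrium with payoff $1$ for every player. Moreover, with $c=4m+2n$, every $\eps$-equilibrium of every procedure on $\N$ satisfies one of the following.
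\begin{enumerate}
\item[(i)] $|\yen_i|\leq c\eps$ for all $i$.
\item[(ii)] $\Pr[\mathcal A]\geq1-c\eps$, and every linear identity $\sum_k\lambda_k\sigma_i^*(E_k)=0$ of the reference holds approximately: $\|\sum_k\lambda_k\sigma_i(E_k)\|_1=O(\eps)$. The implied constant depends only on the reference and the identity.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that the other players follow the reference. A report pays at most $1$. By \eqref{relation}, a challenge pays $1$ on average, conditionally on any measurement outcome of player $i$. So he cannot exceed the payoff $1$ which the reference gives him.

Next, take an $\eps$-equilibrium, and let $E_i\supseteq\mathcal A$ be the event that player $i$ reports. If he replaces each of his reports by the zero challenge, he gains $1$ on $E_i\setminus\mathcal A$, and nothing changes elsewhere. Hence $\Pr[E_i\setminus\mathcal A]\leq\eps$ for all $i$. Every source misses some player, so Lemma~\ref{agree} applies to $\mathcal A$ and the set of all sources. For $\pi=\Pr[\mathcal A]$ it gives $\pi(1-\pi)\leq m\eps$. Thus $\pi\leq2m\eps$ or $\pi\geq1-2m\eps$.

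In the first case, the probability that somebody reports is at most $(2m+n)\eps$. All payoffs lie in $[-1,2]$ and vanish when nobody reports, so (i) holds.

In the second case $\yen_i\leq\pi+2(1-\pi)\leq1+2m\eps$. Take $\beta\in B_i$ and put $\Delta=\sum_{z_{-i}}\beta(z_{-i})\sigma_i(z_{-i})$. Player $i$ can measure the sign of $\Delta$ and challenge with $\beta$ or $-\beta$ accordingly. This earns him at least $\pi+\|\Delta\|_1$, so $\|\Delta\|_1\leq(4m+1)\eps$. By linearity, the bound $O(\eps)$ extends to every fixed solution of \eqref{relation}. Finally, $\sigma_i(E)$ differs from the sum of $\sigma_i(z_{-i})$ over the reports $z_{-i}$ in $E$ by a positive operator of trace at most $1-\pi$. This gives (ii).
\end{proof}

\subsection{When is a source irreplaceable?}

We now construct the reference for Proposition~\ref{lower}. For $u\in\mathbb Z_3$ and $a=\pm1$, define the qubit operators
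\[
O_u=\cos\tfrac{2\pi u}{3}\,\sigma_x+\sin\tfrac{2\pi u}{3}\,\sigma_y,
\qquad
P^{u,a}=\tfrac12(\id+aO_u).
\]
We have $O_0+O_1+O_2=0$. The state $|GHZ\rangle=(|0\rangle^{\otimes h}+|1\rangle^{\otimes h})/\sqrt2$ is fixed by $O_{u_1}\otimes\dots\otimes O_{u_h}$ whenever $u_1+\dots+u_h=0$ in $\mathbb Z_3$. The six states $P^{u,a}$ are those of Spekkens' proof of preparation contextuality~\cite{S05}. Three equally spaced measurements on a GHZ state were used to witness multipartite entanglement in~\cite{BGLP11}.

The reference consists of independent \emph{blocks}, one for each source containing a hub. A player's report lists his reports in all the blocks, and is trivial if he takes part in none. Fix such a source $s$, number its hubs $1,\ldots,h$, and set
\[
\delta=\frac{1}{4\cdot9^h(h+1)^2}.
\]
For each hub $j$, choose a source $t_j\neq s$ containing $j$, and a player $w_j\in t_j\setminus s$. The block of $s$ works as follows.
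\begin{itemize}
\item For each $j$, the source $t_j$ sends an independent uniform \emph{question} $q_j\in\mathbb Z_3$ to $j$ and to $w_j$. Both report it.
\item With probability $1-\delta$, the source $s$ starts a \emph{play round}. All its members receive the label $\play$. The hubs also receive the qubits of $|GHZ\rangle$ if $h\geq2$, or a maximally mixed qubit if $h=1$.
\item Otherwise, $s$ starts a \emph{test round} with a uniformly random triple $(j,u,a)$. Hub $j$ receives the label $\play$ and a qubit in the state $P^{u,a}$. All other members of $s$ receive the label $(j,u,a)$.
\item All members of $s$ report their labels. A hub $j$ with the label $\play$ also measures $O_{q_j}$ and reports the result, which we call his \emph{answer}.
\end{itemize}
Let $T_j^{u,a}$ be the event that all members of $s\setminus\{j\}$ report the label $(j,u,a)$. Let $G_j$ be the event that they all report $\play$. Note that $|s|\geq2$, since $s\not\subseteq t_1$.

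There is one exception. If $s$ consists of two hubs and nobody else, we use only play rounds. In this case $G_j$ is the sure event, and $T_j^{u,a}$ is the event that the other hub reports the question $-u$ and the answer $a$.

In both cases the following facts hold on $\mathcal A$.
\begin{enumerate}
\item[(F1)] Players $j$ and $w_j$ report the same question $q_j$.
\item[(F2)] The report of any single member of $s\setminus\{j\}$ determines whether $T_j^{u,a}$ occurs.
\item[(F3)] If $T_j^{u,a}$ occurs and $q_j=u$, then hub $j$ answers $a$.
\item[(F4)] If $h\geq2$, $G_1$ occurs and $\sum_jq_j=0$, then all hubs answer, and the product of the answers is $1$.
\end{enumerate}
Here we used that $G_j$ occurs exactly in play rounds. Indeed, outside the exceptional case, a test of a hub $k\neq j$ is reported by a third member of $s$.

Up to a common tensor factor, $\sigma_j^*(T_j^{u,a})$ is a positive multiple of $P^{u,a}$, with a coefficient independent of $u$ and $a$, and $\sigma_j^*(G_j)$ is a positive multiple of $\id$. In the exceptional case this holds because $j$ does not receive the other hub's question, and $O_{-u}^{\mathsf T}=O_u$. Hence there is a constant $\kappa>0$ such that
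\begin{align}
\sigma_j^*(T_j^{u,+1})+\sigma_j^*(T_j^{u,-1})&=\kappa\,\sigma_j^*(G_j)\qquad(u\in\mathbb Z_3),\label{hide}\\
\sum_{u,a}a\,\sigma_j^*(T_j^{u,a})&=0.\label{trine}
\end{align}

\begin{proof}[Proof of Proposition~\ref{lower}]
Take the enforcing scenario of this reference. Each source $s$ emits a state of level $h_s$ in its own block, and only classical values in the others. So (a) follows from Lemma~\ref{enforce}.

For (b), let $s$ have $h=h_s\geq1$ hubs and level $h-1$. We will find $\eps_0>0$, depending only on the reference, such that alternative (ii) of Lemma~\ref{enforce} is impossible for $\eps\leq\eps_0$. As $|\yen_i|\leq2$ always, this proves (b) with $C=\max(c,2/\eps_0)$, where we take the smallest $\eps_0$ over the sources.

Assume (ii). From now on, all reports refer to the block of $s$. We write $o(1)$ for a quantity bounded by a function of $\eps$ which depends only on the reference and tends to $0$ with $\eps$. We write $x\approx y$ if $\|x-y\|=o(1)$, using the trace norm for operators. If two bounded functions $f,g$ of the outputs agree on $\mathcal A$, then $f\Psi\approx g\Psi$.

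\medskip\noindent\emph{Step 1: the probabilities of rounds and questions.}
In the reference, the state of $w_1\notin s$ is independent of the round. Thus $\sigma^*_{w_1}(G_j)$ equals $\Pr^*[G_j]$ times his unconditional state. Applying (ii) and taking traces gives $\Pr[G_j]\geq1-\delta-o(1)$, that is,
\begin{equation}
\label{mostly}
\|\Psi-G_j\Psi\|\leq\sqrt\delta+o(1).
\end{equation}
Let $W_{j,u}$ be the event that $w_j$ reports $q_j=u$. For $\mathbf u\in\mathbb Z_3^h$, let $W_{\mathbf u}=\prod_jW_{j,u_j}$. A player $i\in s\setminus\{j\}$ does not receive $q_j$. Hence $\sigma_i^*(W_{\mathbf u})=\sigma_i^*(W_{\mathbf u'})$ whenever $\mathbf u$ and $\mathbf u'$ differ only in coordinate $j$. Applying (ii) and taking traces, we obtain
\begin{equation}
\label{uniform}
\Pr[W_{\mathbf u}]=3^{-h}+o(1)\qquad\text{for all }\mathbf u .
\end{equation}

\medskip\noindent\emph{Step 2: the answers come from observables on the systems of $s$.}
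Fix a hub $j$ and $u\in\mathbb Z_3$. Let $Q$ be the event that $j$ reports $q_j=u$, and write $W=W_{j,u}$. Let $X=X_{j,u}$ be the function equal to the answer of $j$ if $Q$ occurs and he gives an answer, and to $0$ otherwise.

Let $\Pi$ be the product of the $\Pi_r$ over all sources $r\neq s$ containing $j$, including his ancilla. For an operator $N$ on the systems of $j$, we have $\Pi N\Pi=\overline N\Pi$. Here $\overline N$ acts on $\mathcal H_{s,j}$ alone, and is obtained by averaging $N$ over the states of his other systems. In particular, $\|\overline N\|\leq\|N\|$.

Put $v=T_j^{u,a}\Psi$. Every source occurring in $\Pi$ misses some member of $s\setminus\{j\}$. So (F2) and Lemma~\ref{agree} give
\begin{equation}
\label{fixed}
\Pi v\approx v .
\end{equation}
The vector $Q\Psi$ is fixed by $\Pi_r$ for all $r\not\ni j$. It is approximately fixed by $\Pi_s$, since $Q\Psi\approx W\Psi$ by (F1), and $w_j\notin s$. Therefore, by \eqref{uniform},
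\[
\overline Q\Psi=\Pi Q\Psi\approx|\Psi\rangle\langle\Psi|Q\Psi\approx\tfrac13\Psi .
\]
As $\overline Q$ commutes with $T_j^{u,a}$, it follows that $\overline Qv\approx\frac13v$. By (F3), $Xv\approx aQv$. Using \eqref{fixed} repeatedly, we get
\[
\overline Xv\approx\Pi X\Pi v\approx\Pi Xv\approx a\Pi Qv\approx a\Pi Q\Pi v\approx a\overline Qv\approx\tfrac a3v .
\]
Define $A_{j,u}=\sgn\overline X$, with $\sgn0=1$. This is an observable on $\mathcal H_{s,j}$ with eigenvalues $\pm1$, and it does not depend on $a$. Since $|\sgn x-a|\leq2|3x-a|$ for all real $x$, the spectral theorem gives
\begin{equation}
\label{eigen}
A_{j,u}v\approx av .
\end{equation}
The operator $A_{j,u}$ commutes with $W$, so
\[
A_{j,u}Qv\approx A_{j,u}Wv\approx aWv\approx aQv\approx Xv .
\]
Thus $N=X-A_{j,u}Q$ satisfies $\Tr[N^\dagger N\sigma_j(T_j^{u,a})]=\|Nv\|^2=o(1)$ for both values of $a$. This operator acts only on the systems of $j$, and $\|N\|\leq2$. By (ii) applied to \eqref{hide}, we also have $\Tr[N^\dagger N\sigma_j(G_j)]=o(1)$, that is, $NG_j\Psi\approx0$. Together with \eqref{mostly} and $Q\Psi\approx W\Psi$, this yields
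\begin{equation}
\label{local}
\|(X_{j,u}-A_{j,u}W_{j,u})\Psi\|\leq2\sqrt\delta+o(1).
\end{equation}

\medskip\noindent\emph{Step 3: the three observables nearly sum to zero.}
Let $S=A_{1,0}+A_{1,1}+A_{1,2}$. By \eqref{eigen}, $A_{1,u}\sigma_1(T_1^{u,a})\approx a\sigma_1(T_1^{u,a})$. Applying (ii) to \eqref{hide} and \eqref{trine}, we find
\[
\kappa S\sigma_1(G_1)\approx\sum_{u,a}A_{1,u}\sigma_1(T_1^{u,a})\approx\sum_{u,a}a\,\sigma_1(T_1^{u,a})\approx0 .
\]
Hence $\|SG_1\Psi\|^2=\Tr[S^2\sigma_1(G_1)]=o(1)$. By \eqref{mostly},
\begin{equation}
\label{sum}
\|S\Psi\|\leq3\sqrt\delta+o(1)\leq\tfrac14+o(1).
\end{equation}

\medskip\noindent\emph{Step 4: the case $h=1$.}
Here $\rho_s$ is diagonal in a product basis. We may assume from the start that the hub's POVM is block diagonal with respect to the corresponding basis of $\mathcal H_{s,1}$. Indeed, deleting its off-diagonal blocks changes neither the output distribution nor the payoff of any deviation. Then the operators $\overline{X_{1,u}}$, and so the $A_{1,u}$, are diagonal. The eigenvalues of $S$ are therefore odd integers, and $\|S\Psi\|\geq1$. This contradicts \eqref{sum} for small $\eps$.

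\medskip\noindent\emph{Step 5: the case $h\geq2$.}
Let $\mathcal U$ be the set of the $3^{h-1}$ vectors $\mathbf u\in\mathbb Z_3^h$ with sum zero. For $\mathbf u\in\mathcal U$, put $X_{\mathbf u}=\prod_jX_{j,u_j}$ and $A_{\mathbf u}=\prod_jA_{j,u_j}$. The operators $X_{j,u_j}$ and $A_{j,u_j}W_{j,u_j}$ are contractions, and they commute with those belonging to other hubs. Replacing the factors one at a time, we get from \eqref{local}
\[
\|(X_{\mathbf u}-A_{\mathbf u}W_{\mathbf u})\Psi\|\leq2h\sqrt\delta+o(1).
\]
By (F1) and (F4), the functions $X_{\mathbf u}$ and $W_{\mathbf u}$ agree on $\mathcal A\cap G_1$. So \eqref{mostly} gives $\|(X_{\mathbf u}-W_{\mathbf u})\Psi\|\leq2\sqrt\delta+o(1)$. The event $W_{\mathbf u}$ involves only players outside $s$, while $A_{\mathbf u}$ acts only on systems emitted by $s$. Consequently,
\[
\Pr[W_{\mathbf u}]\,\|(A_{\mathbf u}-\id)\Psi\|^2=\|W_{\mathbf u}(A_{\mathbf u}-\id)\Psi\|^2\leq4(h+1)^2\delta+o(1)=9^{-h}+o(1).
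\]
Combining this with \eqref{uniform} and \eqref{sum}, we obtain
\begin{equation}
\label{small}
\|S\Psi\|+\tfrac12\sum_{\mathbf u\in\mathcal U}\|(A_{\mathbf u}-\id)\Psi\|^2\leq\tfrac14+\tfrac16+o(1).
\end{equation}

It remains to show that the left-hand side is at least $1$ when $\rho_s$ has level $h-1$. As a function of $\rho_s$, it is the sum of the concave term $(\Tr S^2\rho_s)^{1/2}$ and a linear term. So it suffices to consider a pure state $\varphi=\alpha\otimes\alpha'$, where $\alpha$ contains hub $1$ and $\alpha'$ contains some hub $k$.

For $b\in\mathbb Z_3$, let $\mathbf u(b)\in\mathcal U$ have $u_1=b$, $u_k=-b$, and all other coordinates zero. Across the cut, $A_{\mathbf u(b)}=(DA_{1,b})\otimes D'_b$. Here $D$ and $D_b'$ are Hermitian unitaries, and $D$ is independent of $b$ and commutes with $A_{1,b}$. The numbers $x_b=\langle\alpha|DA_{1,b}|\alpha\rangle\in[-1,1]$ satisfy
\[
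\Big|\sum_bx_b\Big|\leq\|S\varphi\|,
\qquad
1-|x_b|\leq1-\langle\varphi|A_{\mathbf u(b)}|\varphi\rangle=\tfrac12\|(A_{\mathbf u(b)}-\id)\varphi\|^2 .
\]
A sum of three signs is odd, so
\[
1\leq\Big|\sum_b\sgn x_b\Big|\leq\Big|\sum_bx_b\Big|+\sum_b(1-|x_b|).
\]
This is the required lower bound, and it contradicts \eqref{small} for small $\eps$.
\end{proof}

In the reference equilibrium a player is indifferent between reporting and challenging, but the result does not depend on this tie. Suppose that every challenge costs a fee $\eta>0$. Then the reference remains an equilibrium, and challenging is strictly worse. Every equilibrium of the new scenario is an $\eta$-equilibrium of the old one. So with a deficient source it pays at most $C\eta$.

\subsection{Entanglement in equilibrium vs.\ Bell-type inequalities}
\label{bell}

It is natural to suspect that Proposition~\ref{lower} conceals a Bell test on the outputs. The twin network shows that it need not.

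\begin{propo}
\label{nobell}
Every output distribution of a procedure on $\N_h$ can be produced on $\N_h$ with sources of level $0$.
\end{propo}
\begin{proof}
The outputs $y_\ell$ and $y_w$ are independent. Let $t$ sample $y_w$ and send it to all its members. Let $s$ sample $y_\ell$ and send it to $\ell$. The source $s$ also sends the hubs a common table containing, for every possible value of $y_w$, a sample from $p(y_1,\ldots,y_h\,|\,y_\ell,y_w)$. The hubs output their coordinates of the entry selected by $y_w$.
\end{proof}

Thus no inequality valid for the classical output distributions of $\N_h$ can be violated. Yet, by Proposition~\ref{lower}, some equilibria on $\N_h$ require genuinely $h$-partite entanglement. The classical simulation fails as an equilibrium because it tells the hubs too much. In this network, every entangled state turns out to be useful, including bound entangled states and states with a local hidden variable model~\cite{W89}.

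\begin{propo}
\label{every}
Let $h\geq2$, and let $\gamma$ be a state on $(\mathbb C^d)^{\otimes h}$ which is not fully separable. There is a scenario with no input on $\N_h$ with the following properties.
\begin{enumerate}
\item[(a)] Payoff $1$ for every player is attained at an equilibrium in which $t$ is classical, and $s$ emits a mixture of product states and of one copy of $\gamma$ with classical labels.
\item[(b)] If $s$ has level $1$, then every equilibrium gives every player payoff $0$.
\end{enumerate}
\end{propo}

Related certifications of entanglement, without payoffs, are known. Bowles et al.~\cite{BSCA18} certify all entangled states in a Bell test with auxiliary entangled pairs, and Zhang et al.~\cite{ZSS25} use noncontextuality inequalities based on linear identities between operational procedures. In Proposition~\ref{every} the auxiliary states are separable, and the identities are enforced by the players' incentives.

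\begin{proof}
Let $\Gamma_1,\ldots,\Gamma_{d^2}$ be a basis of the Hermitian $d\times d$ matrices. For each pair $u=(k,k')$ with $k\leq k'$, let $P^{u,1},\ldots,P^{u,d}$ now denote the projectors onto an orthonormal eigenbasis of $\Gamma_k+\Gamma_{k'}$. Together these projectors span the Hermitian matrices.

In the reference, $t$ sends a uniform vector $q=(q_1,\ldots,q_h)$ of such pairs to all its members, who report it. The source $s$ chooses uniformly between the play round and all the test rounds $(j,u,a)$, and distributes labels as before. In the play round the hubs receive $\gamma$, and in the test round hub $j$ receives $P^{u,a}$. The labels are reported. A hub $j$ with the label $\play$ measures in the basis $q_j$ and reports his answer. Take the enforcing scenario, so that (a) holds by Lemma~\ref{enforce}.

For (b), suppose that $\rho_s$ is fully separable and that alternative (ii) holds with $\eps=0$. We will deduce that $\gamma$ is fully separable. Let $x$ be the report of $\ell$, and $q$ the report of $w$. Each of these players measures a single source. So the hubs are left in an unnormalized state $\rho_s^x\otimes\rho_t^q$, with $\rho_s^x$ fully separable. We write $\rho^x_{s,j}$ and $\rho^q_{t,j}$ for the marginals of hub $j$. In the reference, the state of $w$ is independent of $x$, and the state of $\ell$ is independent of $q$. Hence (ii) gives $\Tr\rho_s^x=p^*(x)$ and $\Tr\rho_t^q=p^*(q)$, and these numbers are positive.

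Fix a hub $j$, and let $\gamma_j$ be his marginal of $\gamma$. His reference states for $x=(j,u,a)$ and $x=\play$ are $P^{u,a}$ and $\gamma_j$, up to a common factor. By (ii), every linear identity between these matrices also holds between the corresponding $\rho^x_{s,j}$. So there is a real-linear map $\Lambda_j$ with
\[
\Lambda_j(P^{u,a})=\rho_{s,j}^{(j,u,a)},\qquad\Lambda_j(\gamma_j)=\rho_{s,j}^{\play}.
\]
Put $\omega=\Lambda_j(\id)$. Then $\omega=\sum_a\rho_{s,j}^{(j,u,a)}$ for every $u$. All values of $\Lambda_j$, including $\rho_{s,j}^{\play}$, are therefore supported on $\supp\omega$.

Let $M^a$ be the POVM element for the event that $j$ answers $a$, and take $q$ with $q_j=u$. In the test round $(j,u,a)$ he answers $a$ with certainty. Hence, on $\supp\rho_{s,j}^{(j,u,a)}\otimes\supp\rho^q_{t,j}$, the operator $M^a$ is the identity and the other $M^{a'}$ vanish. It follows that, for fixed $u$, the states $\rho_{s,j}^{(j,u,a)}$ have orthogonal supports. Define
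\[
\Phi_j(X)=\omega^{-1/2}\Lambda_j(X)\,\omega^{-1/2},
\]
with the inverse taken on $\supp\omega$. Then $\Phi_j(P^{u,a})$ is the projector onto $\supp\rho_{s,j}^{(j,u,a)}$, and $M^a$ acts as $\Phi_j(P^{q_j,a})\otimes\id$ on $\supp\omega\otimes\supp\rho^q_{t,j}$. Consequently,
\begin{equation}
\label{stat}
\Pr[x=\play,\;q,\;a_1,\ldots,a_h]=p^*(q)\Tr\Big[\rho_s^{\play}\bigotimes_j\Phi_j(P^{q_j,a_j})\Big].
\end{equation}

For fixed $u$, the operators $\Phi_j(P^{u,a})$ are mutually orthogonal projectors. So the quadratic map $X\mapsto\Phi_j(X^2)-\Phi_j(X)^2$ vanishes at every $\Gamma_k+\Gamma_{k'}$, including $2\Gamma_k$. By polarization it vanishes on all Hermitian matrices. Thus $\Phi_j$ is a positive map, and so is its adjoint $\Phi_j^\dagger$.

Finally, on $\mathcal A$ we have $x=\play$ exactly when all hubs report $\play$, because $h\geq2$. Given this event, the reference state of $\ell$ is the same for all values of $q$ and of the answers. By (ii), the conditional distribution of $q$ and the answers therefore equals that of the reference. So the left-hand side of \eqref{stat} is $p^*(\play)\,p^*(q)\Tr[\gamma\bigotimes_jP^{q_j,a_j}]$. Since the projectors span the Hermitian matrices,
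\[
p^*(\play)\,\gamma=(\Phi_1^\dagger\otimes\dots\otimes\Phi_h^\dagger)(\rho_s^{\play}).
\]
The right-hand side is a sum of tensor products of positive operators, so $\gamma$ is fully separable, a contradiction. Hence alternative (i) holds with $\eps=0$.
\end{proof}

\section{Conclusions}

For scenarios with no input, the entanglement depth required of a source is exactly the number of its players who are also served by another source. The classical simulation of \cite{MKTPG10} is the case in which this number is zero for every source, and it fails in every other network. Moreover, the need for entanglement at equilibrium and the violation of Bell-type inequalities by the outputs are different phenomena, since the twin network exhibits the first and excludes the second.

Two questions remain open. Our scenarios are built for the purpose and have many outputs per player, so it would be interesting to know which networks show the same separations with single-bit outputs. We have also assumed that the systems are read out locally. We do not know the corresponding classification for EWL-type procedures with a joint operation before the final measurement.

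\end{document}
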